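\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\heading}[1]{\par\bigskip\noindent\textbf{#1.}\ }
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title{Equivariant Novikov inequalities for arbitrary closed 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the equivariant Novikov inequalities for every smooth closed basic 1-form, with no hypothesis on its critical set. The inequalities hold in any characteristic, contain torsion terms, and allow the manifold to have boundary. The main step is to show that a $C^\infty$ closed 1-form on a compact manifold is exact near its set of zeros. For every finite $m$ this fails in the class $C^m$, already in dimension three.
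\end{abstract}

\maketitle

The Novikov inequalities \cite{N} bound from below the number of zeros of a closed 1-form with Morse singularities. M.~Braverman and M.~Farber (\cite[Theorem 7]{BF1}, \cite{BF2}) proved a version for a closed manifold with an action of a compact Lie group $G$. It says that the equivariant Morse series of a closed basic 1-form $\theta$, with coefficients in a complex equivariant flat bundle, dominates its equivariant Novikov series, provided that $\theta$ is non-degenerate in the sense of Bott.

This hypothesis has been weakened in two ways. M.~Braverman and V.~Silantyev \cite{BS} allowed forms which are non-degenerate in the sense of Kirwan \cite{K}, and also a boundary near which $\theta$ is exact and has no zeros. In the absence of a group, H.~Fan and J.~Jost \cite{FJ} obtained inequalities in terms of Conley indices. Both papers require the critical set to consist of finitely many pieces, and both take the vanishing of the class $[\theta]$ on each piece as a hypothesis (\cite[condition (C1)]{BS}, \cite[Definition 2.1]{FJ}). Inequalities with torsion terms for Morse forms on orbifolds are due to F.~Valencia \cite{V}.

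Our main result (Theorem 5) makes \emph{no assumption on the critical set}. This set may have uncountably many components, each arbitrarily degenerate, and it may meet the boundary. The conclusion is also stronger than in \cite{BF1,BF2,BS}: the coefficients may be any field or discrete valuation ring, and the remainder is bounded below by \emph{equivariant torsion numbers}. The theorems of Braverman--Farber and Braverman--Silantyev are special cases (\S 11).

The obstacle to such a statement is that a closed form has no evident primitive near a wild component of its zero set. M.~Farber, T.~Kappeler, J.~Latschev and E.~Zehnder \cite[Lemmas 1 and 2]{FKLZ} proved that a primitive exists if the cohomology class is integral or if the set is a Euclidean neighborhood retract. We prove that it always exists (Theorem 2). To our knowledge this is new. Unlike Sard's theorem, it is not valid under any finite smoothness assumption depending only on the dimension (Theorem 14).

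Once the primitive is available, we adapt three classical tools: Morse's method for functions with infinitely many critical values \cite{Mo,BMS}, cutting along a level of a circle-valued function \cite{FR}, and approximation by rational classes \cite{F}.

\heading{1. Critical points}
Smooth means $C^\infty$. Let $G$ be a compact Lie group and $M$ a compact smooth $G$-manifold, possibly with boundary. Fix a compact invariant submanifold $B\subset\partial M$ of codimension zero. It may be empty, and it may have a boundary $\partial B$. Let $\theta$ be a smooth closed real 1-form on $M$ which is \emph{basic}, that is, invariant and zero along the orbits.

Call a smooth vector field \emph{admissible} if it does not point out of $M$ along $\partial M$, is tangent to $\partial M$ along $B$, and does not point out of $B$ along $\partial B$. The forward flow of such a field preserves $M$ and $B$. A point $x$ is \emph{critical} if $\theta(v)(x)\ge0$ for every admissible $v$. The critical points form a compact invariant set $C$.

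\emph{In the interior of $M$ the critical points are exactly the zeros of $\theta$.} A critical point on the boundary is a zero of $\theta|_{\partial M}$ or of $\theta|_{\partial B}$, because $v$ and $-v$ are both admissible when $v$ is tangent to $\partial M$ and $\partial B$. If a compact invariant set $K$ is disjoint from $C$, then a partition of unity and averaging give an invariant admissible field $v$ with
\begin{equation}\label{field}
\theta(v)<0\quad\text{on }K .
\end{equation}

\begin{claim}{2. Theorem}
There are an invariant open neighborhood $U$ of $C$ and a smooth invariant function $f$ on $U$ with $\theta|_U=df$. The function $f$ is constant on each connected component of $C$.

In particular, every smooth closed 1-form on a compact manifold is exact in a neighborhood of its set of zeros.
\end{claim}

The proof is in \S 6. It follows that on a compact manifold the two variants $(\Lambda2)$ and $(\Lambda2')$ of the definition of a Lyapunov 1-form in \cite{FKLZ} are always equivalent.

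\heading{3. Equivariant Novikov numbers and torsion numbers}
Let $R$ be a field or a discrete valuation ring, and let $k$ be its residue field. Typical cases are $R=k=\CC$, $R=k=\mathbb F_p$, and $R=\ZZ_{(p)}$, $k=\mathbb F_p$. A field is given the trivial valuation. For a $G$-space $X$ put $X_G=EG\times_GX$. An \emph{equivariant local system} is a local system $\F$ of finitely generated free $R$-modules on $M_G$. An equivariant flat vector bundle defines such a system with $R=\CC$, see \cite[\S\S 3, 4]{BF1}.

Let $\Lambda$ be the Novikov ring of series $\sum c_\gamma t^\gamma$, where $c_\gamma\in R$, $\gamma\in\RR$, and only finitely many nonzero terms have exponent below any given bound. The \emph{leading coefficient} of a nonzero series is the coefficient of its lowest term. A series is invertible exactly when its leading coefficient is. We need the following well-known division property (cf.\ \cite{F}).

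\begin{claim}{Lemma}
Let $I\neq0$ be an ideal of $\Lambda$, or of the group ring $R[\Gamma]\subset\Lambda$ of a subgroup $\Gamma\subset\RR$. Let $x\in I$ be a nonzero element whose leading coefficient has the least possible valuation. Then $x$ divides every $x'\in I$ in $\Lambda$. In particular, $\Lambda$ is a principal ideal domain.
\end{claim}

\begin{proof}
Expand $x'/x$ as a Novikov series over the fraction field of $R$. In the second case its exponents lie in $\Gamma$. Suppose that $ct^\gamma$ is the first term with $c\notin R$, and let $u$ be the finite sum of the earlier terms. The leading coefficient of $x'-xu\in I$ is $c$ times that of $x$, so it has smaller valuation. This is a contradiction.
\end{proof}

Since $\theta$ is basic, it has an invariant primitive $f$ in a tubular neighborhood of each orbit. The $\Lambda$-valued functions which are locally of the form $c\,t^{f}$, $c\in\Lambda$, make up a local system $\E_\theta$ of rank one on $M_G$. For an invariant function $g$, multiplication by $t^g$ identifies $\E_\theta$ with $\E_{\theta+dg}$. Thus $\E_\theta$ depends only on $\xi=[\theta]$. The pair $(M_G,B_G)$ has the homotopy type of a CW pair with finite skeleta, so the $\Lambda$-modules
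\begin{equation}\label{nov}
H^i(M_G,B_G;\F\otimes_R\E_\theta)
\end{equation}
are finitely generated.

\begin{claim}{Definition}
The equivariant Novikov number $\beta_i=\beta^G_i(\xi,\F)$ is the rank of \eqref{nov}. The equivariant torsion number $\tau_i=\tau_i^G(\xi,\F)$ is the least number of generators of the torsion submodule of \eqref{nov} in degree $i+1$. The Novikov series is $\cN^G_{\xi,\F}(\lambda)=\sum_i\beta_i\lambda^i$.
\end{claim}

Suppose that \eqref{nov} is computed by a complex of free $\Lambda$-modules of finite ranks $n_i$, with differentials $d^i$. Let $\rho_i$ be the rank of $d^i$, and let $u_i$ be the largest $s\geq0$ for which the $s\times s$ minors of $d^i$ generate the unit ideal. The Smith normal form gives
\begin{equation}\label{smith}
\beta_i=n_i-\rho_i-\rho_{i-1},\qquad \tau_i=\rho_i-u_i .
\end{equation}

For $R=\CC$ the $\beta_i$ are the numbers of \cite{BF1,BS}. Indeed, the entries of the cellular differentials are finite sums $\sum c_\gamma t^\gamma$. The substitution $t=e^{-s}$ produces the complex twisted by the connection $d+s\theta$, and a nonzero minor stays nonzero for generic $s\in\RR$.

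\heading{4. The equivariant Morse series}
Let $X'\subset X$ be invariant subsets of $M$. Consider the singular cochains of $X_G$ with coefficients in $\F\otimes_Rk$ which vanish on all simplices of $X'_G$ and on all simplices of $(X\cap B)_G$. Denote their cohomology by $\cH^i(X,X')$. If $B=\emptyset$, this is the usual equivariant cohomology of the pair.

Let $K$ be a compact invariant set, and let $f$ be a smooth invariant function defined near $K$ and equal to a constant $c$ on $K$. Define the \emph{local cohomology}
\begin{equation}\label{loc}
\cL^i(f,K)=\varinjlim_U\ \cH^i\bigl(U,\,U\cap\{f<c\}\bigr),
\end{equation}
where $U$ runs over the invariant open neighborhoods of $K$. This is an equivariant form of the classical critical groups, cf.\ \cite{GM}.

A \emph{$G$-component} of $K$ is a set $Z=G\cdot Z_0$, where $Z_0$ is a connected component of $K$. By Theorem 2, near each $G$-component $Z$ of $C$ the form $\theta$ has an invariant primitive $f_Z$ vanishing on $Z$. The germ of $f_Z$ along $Z$ is unique. The \emph{equivariant Morse series} is
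\begin{equation}\label{morse}
\cM^G_{\theta,\F}(\lambda)=\sum_i m_i\lambda^i,\qquad m_i=\sum_Z\dim_k\cL^i(f_Z,Z),
\end{equation}
where $Z$ runs over all $G$-components of $C$. Dimensions and sums take values in $\overline{\mathbb N}=\{0,1,2,\dots,\infty\}$, and an infinite sum means the supremum of its finite subsums.

\begin{claim}{5. Theorem}
Let a compact Lie group $G$ act on a compact manifold $M$, let $B\subset\partial M$ be as in \S 1, and let $\F$ be an equivariant local system over a field or a discrete valuation ring. For every smooth closed basic 1-form $\theta$, with class $\xi$, there is a series $\cQ(\lambda)=\sum_{i\ge0} q_i\lambda^i$ with $q_i\in\overline{\mathbb N}$ such that
\begin{equation}\label{main}
\cM^G_{\theta,\F}(\lambda)=\cN^G_{\xi,\F}(\lambda)+(1+\lambda)\cQ(\lambda),
\qquad q_i\ge\tau_i^G(\xi,\F)\ \text{ for all }i.
\end{equation}
If $C$ has finitely many components, then all $m_i$ and $q_i$ are finite.
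\end{claim}

Thus we always have $m_i\ge\beta_i+\tau_i+\tau_{i-1}$. Whenever $m_0,\dots,m_p$ are finite, we also have
\[
\sum_{i=0}^p(-1)^{p-i}m_i\ \ge\ \tau_p+\sum_{i=0}^p(-1)^{p-i}\beta_i .
\]
The value $\infty$ has to be allowed, since a function may have infinitely many isolated local minima. The proof of Theorem 5 occupies \S\S 7--10.

\heading{6. Proof of Theorem 2}
Call a subset of $\RR$ \emph{thin} if for every $s>0$ it can be covered by $O(\varepsilon^{-s})$ intervals of length $\varepsilon$, as $\varepsilon\to0$. We use Yomdin's quantitative Sard theorem \cite{Y}: \emph{the critical values of a $C^m$ function on a closed $n$-dimensional ball can be covered by $O(\varepsilon^{-n/m})$ intervals of length $\varepsilon$.} Consequently a smooth function maps any compact set of its critical points to a thin set.

The idea is that a walk in a thin set, with steps from a fixed finite set, cannot produce all the periods of $\theta$. A related phenomenon is the lower bound of Feng and Xiong \cite{FX} for the box dimension of orbits of multi-rotations of the circle.

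For an open set $U\subset M$, the periods of $\theta|_U$ form a subgroup of the group of periods of $\theta$. It is therefore free abelian of finite rank. Choose an open $U\supset C$ for which this rank $r$ is minimal. Suppose that $r>0$.

Let $a_1,\dots,a_r$ be a basis of the periods of $\theta|_U$, and put $a=(a_1,\dots,a_r)$. The coordinates of the period homomorphism are integral cohomology classes of $U$. Hence there are smooth maps $\alpha:U\to\RR^r/\ZZ^r$ and $g:U\to\RR$ with $\theta|_U=a\cdot d\alpha+dg$. On the covering
\[
\pi:\tilde U=\{(x,y)\in U\times\RR^r:\ \alpha(x)=y \bmod\ZZ^r\}\longrightarrow U
\]
the function $F(x,y)=a\cdot y+g(x)$ is a primitive of $\pi^*\theta$. Let $D\subset\tilde U$ be given by $y\in[-1,2]^r$. The map $\pi|_D$ is proper. Every point over $C$ is a critical point of $F$, or of its restriction to $\pi^{-1}(\partial M)$ or to $\pi^{-1}(\partial B)$. So the set $T=F(D\cap\pi^{-1}C)$ is thin.

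Fix $0<s<1/r$. The open $\varepsilon$-neighborhood $T_\varepsilon$ of $T$ is a disjoint union of $L=O(\varepsilon^{-s})$ intervals of total length $\ell=O(\varepsilon^{1-s})$. Put
\[
U_\varepsilon=U\setminus\pi\bigl(D\setminus F^{-1}(T_\varepsilon)\bigr),\qquad
S_\varepsilon=\{w\in\ZZ^r:\ \|w\|_\infty\le L,\ |a\cdot w|\le\ell\}.
\]
The set $U_\varepsilon$ is open and contains $C$.

\emph{We claim that for every loop $\gamma$ in $U_\varepsilon$ the vector $\alpha_*[\gamma]\in\ZZ^r$ is a sum of elements of $S_\varepsilon$.} Lift $\gamma$ to a path $p(\sigma)=(\gamma(\sigma),y(\sigma))$. Choose $0=\sigma_0<\dots<\sigma_N=1$ so that each coordinate of $y$ oscillates by less than $1$ on each $[\sigma_j,\sigma_{j+1}]$. Let $n_j\in\ZZ^r$ be the integer part of $y(\sigma_j)$, and put $e_j=n_{j+1}-n_j$. Then $\|e_j\|_\infty\le1$ and $\sum e_j=\alpha_*[\gamma]$.

For $\sigma\in[\sigma_j,\sigma_{j+1}]$ the point $(\gamma(\sigma),y(\sigma)-n_j)$ lies in $D$. Hence $F(p(\sigma))-a\cdot n_j$ stays in a single component $J_j$ of $T_\varepsilon$. Since $F(p(1))-a\cdot n_N=F(p(0))-a\cdot n_0$, we put $J_N=J_0$. Write $c(J)$ for the midpoint of an interval $J$. Comparing the two values at $\sigma_{j+1}$, we obtain
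\begin{equation}\label{step}
\bigl|a\cdot e_j-c(J_j)+c(J_{j+1})\bigr|\le\tfrac12\bigl(|J_j|+|J_{j+1}|\bigr).
\end{equation}
The steps of the closed walk $J_0,J_1,\dots,J_N$ can be partitioned into cycles, each of which visits any interval at most once. Let $w$ be the sum of the $e_j$ over one such cycle. The cycle has at most $L$ steps, so $\|w\|_\infty\le L$. When \eqref{step} is summed over the cycle the midpoints cancel, so $|a\cdot w|\le\ell$. This proves the claim.

Suppose that $S_\varepsilon$ contains $r$ linearly independent vectors. They are the rows of an integer matrix $P$ with $|\det P|\ge1$ and $\|Pa\|_\infty\le\ell$. Cramer's rule gives
\[
|a_1|\le r!\,L^{r-1}\ell=O(\varepsilon^{1-rs}),
\]
which is false for small $\varepsilon$. For such $\varepsilon$, therefore, $S_\varepsilon$ generates a group of rank less than $r$. By the claim, the periods of $\theta|_{U_\varepsilon}$ have rank less than $r$, contrary to the choice of $U$.

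Thus $r=0$ and $\theta|_U=df$. Shrink $U$ to an invariant neighborhood and average $f$ over $G$. Finally, $f(C)$ is thin and so contains no interval. Hence $f$ is constant on the components of $C$. \qed

\heading{7. Properties of the local cohomology}
The groups $\cH^*(X,X')$ fit into a long exact sequence with the equivariant cohomology of $(X,X')$ and of $(X\cap B,X'\cap B)$. They have the exact sequence of a triple, and they are invariant under equivariant homotopies of pairs which preserve $B$. For open sets they satisfy excision and the Mayer--Vietoris property. Since $k$ is a field, they are dual to the corresponding homology groups. Therefore
\begin{equation}\label{cont}
\cH^i\Bigl(\bigcup X_n,\bigcup X'_n\Bigr)=\varprojlim\cH^i(X_n,X'_n)
\end{equation}
for any increasing sequence of pairs of open invariant sets.

\begin{claim}{Lemma}
Let $f$ and $K$ be as in \eqref{loc}, and let $C$ be the critical set of $df$. Then
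\[
\dim\cL^i(f,K)=\sum_Z\dim\cL^i(f,Z),
\]
where $Z$ runs over the $G$-components of $K\cap C$.
\end{claim}

\begin{proof}
We drop $f$ from the notation. Passing to the direct limit gives a Mayer--Vietoris sequence for $\cL^*$ on compact invariant subsets of $K$. Also, $\cL^*(\bigcap K_\nu)=\varinjlim\cL^*(K_\nu)$ for a downward directed family of such subsets.

First let $K'\subset K$ be compact, invariant and disjoint from $C$. Take a field $v$ as in \eqref{field} for $K'$, with forward flow $\varphi_\sigma$. Let $U$ be an invariant neighborhood of $K'$ on which $df(v)<0$. There are $\varepsilon>0$ and a smaller invariant neighborhood $U'$ such that $\varphi_\sigma(U')\subset U$ for $0\le\sigma\le\varepsilon$ and $\varphi_\varepsilon(U')\subset\{f<c\}$. This homotopy preserves $B$ and $\{f<c\}$. So the restriction map from $U$ to $U'$ in \eqref{loc} is zero, and $\cL^*(K')=0$.

Now let $K_1$ be a compact invariant neighborhood of $K\cap C$ in $K$, and let $K_2$ be the closure of $K\setminus K_1$. The sets $K_2$ and $K_1\cap K_2$ miss $C$, so $\cL^*(K)=\cL^*(K_1)$. Shrinking $K_1$, we get $\cL^*(K)=\cL^*(K\cap C)$. We may thus assume that $K\subset C$.

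A component of a compact Hausdorff space is the intersection of the open-and-closed sets containing it, and the identity component of $G$ preserves all such sets. Hence each $G$-component $Z$ is an intersection of invariant open-and-closed subsets $A\subset K$. Each $\cL^i(A)$ is a direct summand of $\cL^i(K)$, and $\cL^i(Z)=\varinjlim\cL^i(A)$. Consider the restriction map
\[
\cL^i(K)\longrightarrow\prod_Z\cL^i(Z).
\]
It is onto every finite subproduct, because finitely many $G$-components can be separated by disjoint sets $A$. It is injective, because an element of its kernel vanishes on a covering of $K$ by sets $A$, and such a covering can be refined to a finite partition. These two facts give the formula.
\end{proof}

\heading{8. Inequalities for invariant functions}
Let $\hat M\to M$ be a $G$-equivariant covering, to which we lift $B$ and $\F$. Let $f:\hat M\to\RR$ be a proper smooth invariant function. We call a value \emph{regular} if it is regular for $f$ and for its restrictions to the lifts of $\partial M$ and $\partial B$. Regular values are dense, and their levels contain no critical points. Put
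\[
\cH^i(a,b)=\cH^i(\{f<b\},\{f<a\}).
\]
Regular levels have invariant collars compatible with $B$. So for regular $a<b$ this group equals $\cH^i(f^{-1}[a,b],f^{-1}(a))$ and has finite dimension.

\begin{claim}{Proposition}
Let $a<b$ be regular values, and let $m_i=\sum_Z\dim\cL^i(f,Z)$, the sum being taken over the $G$-components of the critical set in $f^{-1}[a,b]$. There are $q_i\in\overline{\mathbb N}$, with $q_{-1}=0$, such that
\[
m_i=\dim\cH^i(a,b)+q_i+q_{i-1}.
\]
If there are finitely many $Z$, then all $m_i$ are finite.
\end{claim}

\begin{proof}
Put $\cL^i_c=\cL^i(f,f^{-1}(c))$. By properness and excision, $\cL_c^i=\varinjlim_{s\downarrow c}\cH^i(c,s)$. By Sard's theorem each $Z$ lies in one level. So the Lemma of \S 7 gives $m_i=\sum_{a<c<b}\dim\cL^i_c$, and it gives $\cL^i_c=0$ for regular $c$.

We first show that
\begin{equation}\label{weak}
\dim\cH^i(a,b)\le\sum_{a<c<b}\dim\cL_c^i .
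\end{equation}
For $a\le s\le b$ let $H_s$ be the kernel of $\cH^i(a,b)\to\cH^i(a,s)$. These subspaces decrease from $\cH^i(a,b)$ to $0$. By \eqref{cont}, $H_c=\bigcap_{s<c}H_s$ for $c>a$. Hence $\dim\cH^i(a,b)=\sum_{a\le c<b}\dim E_c$, where $E_c$ is a complement to $\bigcup_{s>c}H_s$ in $H_c$. The exact sequence of a triple lets us lift $E_c$ linearly to $\cH^i(c,b)$. If the lift of $x\in E_c$ vanishes in $\cH^i(c,s)$ for some $s>c$, then $x\in H_s$, so $x=0$. Thus $E_c$ embeds in $\cL^i_c$, which proves \eqref{weak}.

For a partition $P=(a=a_0<\dots<a_n=b)$ by regular values put $m_i(P)=\sum_j\dim\cH^i(a_{j-1},a_j)$. Inserting one point increases $m_i(P)$ by $\kappa_i+\kappa_{i-1}$, where $\kappa_i$ is the rank of the connecting homomorphism from degree $i$ to degree $i+1$ for the corresponding triple. So the numbers $q_i(P)$ defined by $q_{-1}(P)=0$ and
\[
m_i(P)=\dim\cH^i(a,b)+q_i(P)+q_{i-1}(P)
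\]
are non-negative and do not decrease under refinement. Put $q_i=\sup_Pq_i(P)$. Since the partitions form a directed set, it remains to show that $\sup_Pm_i(P)=m_i$.

Applying \eqref{weak} to each interval gives $m_i(P)\le m_i$. Conversely, take finitely many values $c\in(a,b)$ and integers $0\le d_c\le\dim\cL^i_c$. For every regular $b_c>c$ close enough to $c$, the space $\cH^i(c,b_c)$ contains a subspace of dimension $d_c$. By \eqref{cont}, $\cH^i(c,b_c)=\varprojlim_{s\uparrow c}\cH^i(s,b_c)$. Hence this subspace embeds in $\cH^i(a_c,b_c)$ for every regular $a_c<c$ close enough to $c$. We may choose the intervals $[a_c,b_c]$ disjoint and inside $(a,b)$. Their endpoints define a partition with $m_i(P)\ge\sum d_c$, as required.

If there are finitely many $Z$, choose $P$ so that each interval contains at most one of the values $f(Z)$. In any further subdivision of an interval, one of the two parts has zero cohomology by \eqref{weak}. So all $\kappa_i$ vanish, and $m_i=m_i(P)<\infty$.
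\end{proof}

\heading{9. Circle-valued functions}
We now prove Theorem 5 when $\theta=d\phi$ for an invariant map $\phi:M\to\RR/\delta\ZZ$, $\delta>0$. Put
\[
\hat M=\{(x,s)\in M\times\RR:\ \phi(x)=s\bmod\delta\},\qquad f(x,s)=s.
\]
After adding a constant to $\phi$ we may assume that $0$, and hence $\delta$, is a regular value. Let $V=\phi^{-1}(0)$ and $W=f^{-1}[0,\delta]$, and let $j_0,j_1:V\to W$ be the embeddings at the levels $0$ and $\delta$. The manifold $M$ is obtained from $W$ by identifying $j_0$ with $j_1$. Since $V$ misses $C$, the numbers $m_i$ of \S 8 for the interval $[0,\delta]$ are those of \eqref{morse}.

Consider the singular chain complexes of $W_G$ and $V_G$, relative to the parts lying over $B$, with coefficients in the dual of $\F$. They are free over $R$ and have finitely generated homology in each degree. So they are chain homotopy equivalent to free complexes of finite rank in each degree. Let $A_W$ and $A_V$ be the duals of the latter, and let $j_0^*,j_1^*:A_W\to A_V$ be the induced maps.

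Trivialize $\E_\theta$ over $W_G$ by the section $t^f$, and over $V_G$ by the section $1$. The first restricts to $1$ under $j_0$ and to $t^\delta$ under $j_1$. By the Mayer--Vietoris principle, \eqref{nov} is the cohomology of the complex
\[
(A_W^i\oplus A_V^{i-1})\otimes_R\Lambda,\qquad d(x,y)=\bigl(dx,\ j_0^*x-t^\delta j_1^*x-dy\bigr).
\]
We use the notation of \eqref{smith} for this complex.

The matrix entries are polynomials in $t^\delta$ over $R$. Set $t^\delta=0$ and reduce the coefficients to $k$. The resulting complex computes $\cH^*(W,j_0V)=\cH^*(0,\delta)$. Let $\bar\rho_i$ be the ranks of its differentials. A minor which survives this reduction has invertible constant term, so it is a unit of $\Lambda$. Hence $\bar\rho_i\le u_i$. Putting $q_i'=\rho_i-\bar\rho_i$, we get from \eqref{smith}
\[
\dim\cH^i(0,\delta)=n_i-\bar\rho_i-\bar\rho_{i-1}=\beta_i+q'_i+q'_{i-1},\qquad q_i'\ge\rho_i-u_i=\tau_i .
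\]
Together with the Proposition of \S 8, this proves Theorem 5 for $\theta=d\phi$.

\heading{10. Rational approximation}
Theorem 2 allows us to change the periods of $\theta$ without changing $\theta$ near $C$.

\begin{claim}{Lemma}
For every $p$ there are $\delta>0$ and an invariant map $\phi:M\to\RR/\delta\ZZ$ such that $d\phi$ has critical set $C$, coincides with $\theta$ near $C$, and has the same numbers $\beta_i$ and $\tau_i$ as $\theta$ for all $i\le p$.
\end{claim}

\begin{proof}
Let $a_1,\dots,a_r$ be a basis of the periods of $\theta$ on $M$, and write $\xi=\sum a_j\xi_j$ with integral classes $\xi_j$. Each $\xi_j$ vanishes on every integral cycle on which $\xi$ vanishes. Hence $\xi_j$ is $G$-invariant, vanishes on loops in orbits, and vanishes on the neighborhood $U$ of Theorem 2.

Represent $\xi_j$ by an invariant closed form $\theta_j$. Let $X$ be an element of the Lie algebra of $G$ with $\exp X=1$, and let $X_M$ be its vector field. By Cartan's formula $\theta_j(X_M)$ is locally constant. Its value at $x$ is the period along the loop $\exp(\sigma X)x$, so it is zero. Such $X$ span the Lie algebra, and therefore $\theta_j$ is basic. On $U$ the form $\theta_j$ has an invariant primitive. Subtracting the differential of an invariant cut-off of this primitive, we arrange that \emph{$\theta_j=0$ near $C$}.

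Let $G_0$ be the identity component of $G$ and $N=|G/G_0|$. If $\gamma$ is a path from $x$ to $gx$, then the paths $\gamma,g\gamma,\dots,g^{N-1}\gamma$, followed by a path in $G_0x$, form a loop. So $N\int_\gamma\theta_j\in\ZZ$. It follows that $N\theta_j=d\alpha_j$ for an invariant map $\alpha_j:M\to\RR/\ZZ$. Replace $a_j$ by $a_j/N$. Then there is an invariant function $h$ such that $\theta=\theta^a$, where
\[
\theta^b=\sum_j b_j\,d\alpha_j+dh,\qquad b\in\RR^r .
\]
All these forms coincide on an invariant open neighborhood of $C$. Applying \eqref{field} to its complement, we see that $\theta^b$ has critical set $C$ for $b$ near $a$. If $b$ is rational, then $b\in\delta\ZZ^r$ for some $\delta>0$, and $\theta^b$ is the differential of an invariant map to $\RR/\delta\ZZ$.

It remains to compare the numbers $\beta_i$ and $\tau_i$. The map $(\alpha_1,\dots,\alpha_r):M_G\to\RR^r/\ZZ^r$ and the system $\F$ define a cellular cochain complex of $(M_G,B_G)$ over $R[\ZZ^r]$, free of finite rank in each degree. The homomorphism
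\[
\ev_b:R[\ZZ^r]\to\Lambda,\qquad z^n\mapsto t^{b\cdot n},
\]
turns it into a complex computing \eqref{nov} for $\theta^b$. The differentials $d^0,\dots,d^p$ have finitely many ideals of minors. By \eqref{smith}, it suffices to prove the following for an ideal $I\ne0$ of $R[\ZZ^r]$ and all $b$ near $a$: the ideal $\ev_b(I)\Lambda$ is nonzero, and it equals $\Lambda$ exactly when $\ev_a(I)\Lambda$ does.

The map $\ev_a$ identifies $R[\ZZ^r]$ with a group ring $R[\Gamma]\subset\Lambda$. Choose $x\in I$ as in the Lemma of \S 3. Write $x=cz^{n_0}(1-y)$, where $c$ is the leading coefficient and $y$ is a Laurent polynomial over the fraction field of $R$ whose exponents $n$ satisfy $a\cdot n>0$. For $b$ near $a$ they also satisfy $b\cdot n>0$, so $\ev_b(x)$ has leading coefficient $c$. For $x'\in I$ consider the formal series
\[
x'c^{-1}z^{-n_0}(1+y+y^2+\cdots).
\]
Its image under $\ev_a$ is $\ev_a(x')/\ev_a(x)\in\Lambda$. Since the numbers $a\cdot n$ are distinct, all its coefficients lie in $R$. Its image under $\ev_b$ also converges, and so $\ev_b(x')/\ev_b(x)\in\Lambda$. Thus $\ev_b(I)\Lambda=\ev_b(x)\Lambda$. This ideal is nonzero, and it equals $\Lambda$ exactly when $c$ is a unit, a condition independent of $b$.
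\end{proof}

\begin{proof}[End of the proof of Theorem 5]
The forms $\theta$ and $d\phi$ have the same Morse series. By \S 9, for each $p$ there is a sequence $(q_i)$ in $\overline{\mathbb N}$ with
\[
m_i=\beta_i+q_i+q_{i-1},\qquad q_i\ge\tau_i\qquad\text{for } i\le p .
\]
Give $\overline{\mathbb N}$ its compact order topology, in which addition is continuous. These conditions then define a decreasing sequence of non-empty closed subsets of the compact space $\overline{\mathbb N}^{\,\mathbb N}$. A point of the intersection gives \eqref{main}. The finiteness statement also follows from \S 9, since $q_i\le m_i$.
\end{proof}

\heading{11. The non-degenerate case}
We check that Theorem 5 contains \cite[Theorem 7]{BF1} and the inequalities of \cite{BS}.

Let $Y$ be an invariant open-and-closed part of $C$ in the interior of $M$, and suppose that an invariant primitive $f$ vanishes on $Y$. \emph{Kirwan's condition} with index $d$ requires a submanifold $\Sigma\supset Y$ of codimension $d$ with two properties. First, $f|_\Sigma\ge0$, with equality exactly on $Y$. Second, for $x\in Y$ the space $T_x\Sigma$ is a maximal subspace on which the Hessian is non-negative. Bott's condition is a special case.

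Fix an invariant metric. Near $Y$ the eigenspaces of the $d$ lowest eigenvalues of $\nabla df$ form a smooth invariant bundle $\nu$. Along $Y$ it is the negative bundle of the Hessian, and it is transverse to $\Sigma$. The equation $df|_{\nu_x}=0$ defines near $Y$ an invariant submanifold $\Sigma'\supset Y$ of codimension $d$, also transverse to $\nu$. For $x\in\Sigma'$ near $Y$, the function $f$ is strictly concave on a small geodesic disc tangent to $\nu_x$, with maximum at $x$. This disc meets $\Sigma$. Therefore $f|_{\Sigma'}\ge0$ near $Y$.

Let $U$ be the union of these open discs, of radius $\varepsilon$, over an invariant neighborhood $S$ of $Y$ in $\Sigma'$. Take $S$ so small that $f<0$ on the spheres of radius $\varepsilon/2$. Such sets $U$ are cofinal among the neighborhoods of $Y$. Both $U\cap\{f<0\}$ and $U\setminus S$ deformation retract radially onto the union of the spheres. The Thom isomorphism now gives
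\[
\cL^i(f,Y)=\varinjlim_S H^{i-d}_G\bigl(S;\F\otimes k\otimes o(\nu)\bigr)
=\check H_G^{i-d}\bigl(Y;\F\otimes k\otimes o(\nu)\bigr),
\]
where $o(\nu)$ is the orientation system. By \S 7, the dimension of this group is the contribution of $Y$ to $m_i$. If a critical subset $Z$ has stabilizer $G_Z$ and its distinct translates are disjoint, then $\check H^*_G(G\cdot Z)=\check H^*_{G_Z}(Z)$. This accounts for the weights $|G:G_Z|^{-1}$ in \cite{BF1,BS}. So for a closed manifold and $R=\CC$, the series \eqref{morse} is the Morse series of those papers.

Now suppose that there is a boundary, and let $u$ be the value of $\theta$ on the outward collar vector. Conditions (B1)--(B3) of \cite{BS} imply that $0$ is a regular value of $u$, and that at the points where $u=0$ the form $\theta|_{\partial M}$ is not a non-positive multiple of $du$. Take $B=\{u\le0\}$. Then all critical points on $\partial M$ lie in $\{u<0\}$, where a primitive $f$ decreases as one moves along the collar towards the boundary. For a small product neighborhood $U$ of such a $G$-component, both $U$ and $U\cap\{f<0\}$ deformation retract onto their intersections with $B$. These components therefore contribute nothing, and we recover the inequalities of \cite{BS}.

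\heading{12. The finite group case}
Here are two simple illustrations.

Let $p$ be an odd prime and $G=\ZZ/p$. Let $M\to T^2$ be a branched $G$-covering with $n$ branch points, and let $\theta$ be the pull-back of a nonzero constant form. Near each of its $n$ zeros we have $\theta=d\operatorname{Re}z^p$, so Kirwan's condition fails. The set $\{\operatorname{Re}z^p<0\}$ consists of $p$ sectors, which $G$ permutes freely. Hence the local cohomology is $H^*(BG,\mathrm{pt};\F\otimes k)$. If $\F$ is given by a non-trivial complex character of $G$, then $\cM^G_{\theta,\F}=n\lambda$. Now \eqref{main} forces $\cQ=0$ and $\cN^G_{\xi,\F}=n\lambda$, so all the inequalities are equalities.

The wider choice of coefficients matters even for Morse forms. Let $S$ be a closed orientable surface of genus $g\ge2$, and let $G=\ZZ/2$ act on $M=S^n\times S$, $n\ge4$, by the antipodal map of the first factor. Let $\xi\ne0$. For every complex equivariant flat bundle, $\beta_i^G=0$ when $2<i<n$, since $M$ has no twisted cohomology in these degrees. For the constant system $\mathbb F_2$, the K\"unneth formula for $\RR P^n\times S$ gives
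\[
\cN^G_{\xi,\F}(\lambda)=(2g-2)(\lambda+\lambda^2+\dots+\lambda^{n+1}).
\]
So an invariant Morse form in the class $\xi$ has at least $2g-2$ orbits of zeros of each index from $1$ to $n+1$.

\heading{13. Forms of finite smoothness}
For an integral class, Theorem 2 follows from Sard's theorem \cite{FKLZ}, which needs only $\dim M$ derivatives of the primitive. The proof in \S 6 uses more than $r\dim M$ derivatives, where $r$ is the rank of the group of periods. Some dependence on $r$ is unavoidable.

As in Whitney's example \cite{W2}, we use a special case of his extension theorem \cite{W1}: \emph{if a function on a compact subset of $\RR^n$ satisfies a H\"older condition with exponent greater than $m+1$, then it has a $C^{m+1}$ extension whose differential vanishes on that subset.}

\begin{claim}{14. Theorem}
For every finite $m\ge1$ there are a closed 3-manifold, a closed 1-form $\theta$ of class $C^m$ on it, and a connected component $Z$ of the zero set of $\theta$, such that $\theta$ is not exact in any neighborhood of $Z$.
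\end{claim}

\begin{proof}
Put $r=2m+4$ and $s=2/(r-1)$, so that $1/s>m+1$. Let $\mu\in(0,1/2)$ satisfy $\mu^r=1-2\mu$. A \emph{chain} is a finite sequence of real numbers with steps of the form $\pm\mu^i$, $0\le i<r$. Given a chain, multiply it by $\mu$ and replace each step $\pm\mu^r$ by the three steps $\pm1,\mp\mu,\mp\mu$. Iterating this operation from $P_0=(0,1)$, we obtain chains $P_n$ from $0$ to $\mu^n$. By induction they lie in $[-2,2]$. Let $K$ be the closure of their union.

In $r-1$ consecutive iterations the number of steps at most triples, so $P_n$ has $O(3^{n/(r-1)})$ points. Moreover, $j$ iterations turn a step from $x$ to $x\pm\mu^i$ into the chain $\mu^jx\pm P_{i+j}$. So $K$ lies within distance $2\mu^j$ of $\bigcup_{n<j+r}\pm P_n$. It is therefore covered by $O(3^{j/(r-1)})$ intervals of length $4\cdot2^{-j}$. Since $3^{1/(r-1)}<2^s<2$, the set $K$ has measure zero, and its bounded complementary intervals $I$ satisfy $\sum|I|^s<\infty$.

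For $v\in K$ let $g(v)$ be the sum of $|I|^s$ over those $I$ which lie to the left of $v$. The function $g$ is continuous and increasing on $K$, and
\begin{equation}\label{holder}
|g(v)-g(v')|\ge|v-v'|^s .
\end{equation}
By Whitney's theorem there is $\psi\in C^{m+1}(\RR)$ with $\psi(g(v))=v$ and $\psi'(g(v))=0$ for $v\in K$.

Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$. For $0\le i<r$ let $E_i\subset[0,1]\times\RR$ be the union of the curves
\[
u=(1-\chi(\sigma))\,g(v)+\chi(\sigma)\,g(v+\mu^i),\qquad v\in K\cap(K-\mu^i).
\]
These curves are uniformly Lipschitz. By \eqref{holder}, the curves with parameters $v$ and $v'$ are at vertical distance at least $|v-v'|^s$. So $v$ is a H\"older function of exponent $1/s$ on the compact set $E_i$. Extend it to a $C^{m+1}$ function $\Psi_i(\sigma,u)$ with $d\Psi_i=0$ on $E_i$.

On $E_i$ this function has the same value and differential as $\psi(u)$ for $\sigma\le1/3$, and as $\psi(u)-\mu^i$ for $\sigma\ge2/3$. Using a partition of unity in $\sigma$, we may therefore assume that $\Psi_i=\psi$ near $\sigma=0$ and $\Psi_i=\psi-\mu^i$ near $\sigma=1$.

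Let $S$ be the closed surface obtained from a sphere $S_0$ with $2r$ holes by attaching $r$ cylinders $[0,1]\times S^1$. Define a function $H$ on $S\times\RR$ and a closed form $\eta$ on $S$ as follows. Over $S_0$ put $H=\psi(u)$ and $\eta=0$. Over the $i$-th cylinder put $H=\Psi_i(\sigma,u)+\mu^i\chi(\sigma)$ and $\eta=\mu^id\chi$. Let $\kappa(u)$ be a smooth function with compact support, equal to $1$ near the convex hull of $g(K)$. Closing up $\RR$ to a circle, we obtain a closed $C^m$ form
\[
\theta=d(\kappa H)-\eta\qquad\text{on } S\times S^1 .
\]
It vanishes on $S_0\times g(K)$, and on $E_i\times S^1$ over the $i$-th cylinder.

Fix $x_0\in S_0$, and let $Z$ be the component of the zero set containing $(x_0,g(0))$. Following the steps of $P_n$, we get a path in $Z$ from $(x_0,g(0))$ to $(x_0,g(\mu^n))$. Close it by the segment $\{x_0\}\times[g(0),g(\mu^n)]$. The resulting loop has period $-\mu^n\ne0$. Since $g(\mu^n)\to g(0)$, every neighborhood of $Z$ contains such a loop.
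\end{proof}

\end{document}
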